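\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Existence of weak solutions to volume-preserving\\ crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions to volume-preserving anisotropic mean curvature flow from every bounded set of finite perimeter. The dimension is arbitrary, and so are the convex surface tension and mobility, which may be crystalline and need not be even. No convexity or symmetry of the initial set is assumed. The motion law holds in the distributional sense of Chambolle, Morini and Ponsiglione with a locally square-integrable multiplier, and the interface has finite area at every positive time. The main step is a bound on the Minkowski content of the approximate interfaces that requires no ellipticity. We also prove a comparison principle for this formulation with arbitrary mobility, and deduce weak-strong uniqueness.
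\end{abstract}

\noindent\textbf{MSC codes.} 53E10, 35K93, 49Q20.

\section{Introduction}

\subsection{Settings and goals}

Let $n\geq2$, and let $\phi,\psi:\R^n\to[0,\infty)$ be convex, positively one-homogeneous, and positive away from the origin. We call such functions \emph{gauges}. Bounded open sets $U_t\subset\R^n$ move by \emph{volume-preserving anisotropic mean curvature flow}, with surface tension $\phi$ and mobility $\psi$, if
\begin{equation}\label{eq:flow}
V=\psi(\nu)\big(\lambda(t)-\kappa_\phi\big)\quad\text{on }\partial U_t,\qquad |U_t|=|U_0|.
\end{equation}
Here $\nu$ is the outer unit normal, $V$ is the outer normal velocity, and $|\cdot|$ is Lebesgue measure. The curvature $\kappa_\phi$ is the first variation of
\[
P_\phi(F):=\int_{\partial^*F}\phi(\nu)\,d\mathcal H^{n-1}.
\]
Formally, $\kappa_\phi$ is the tangential divergence of a field $z\in\partial\phi(\nu)$. When $\phi$ is piecewise linear the flow is called \emph{crystalline}, and $z$ is not determined by $\nu$. The multiplier $\lambda$ is an unknown, to be determined by the constraint.

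Solutions can pinch off and collide, so a global theory has to be a weak one. Our goal is to solve \eqref{eq:flow} for all positive times, for all gauges $\phi,\psi$, and for all bounded initial sets of finite perimeter.

\subsection{Prior work and background}

We discuss first the flow with a prescribed forcing term, and then the flow with the volume constraint.

\medskip

For smooth anisotropies, Almgren, Taylor and Wang \cite{ATW93} and, in the isotropic case, Luckhaus and Sturzenhecker \cite{LS95} studied the flow by minimizing movements. The limits of such schemes are called flat flows. Viscosity solutions of the crystalline flow were developed in \cite{GG01} in the plane and in \cite{GP18} in all dimensions. Chambolle, Morini and Ponsiglione \cite{CMP17} expressed the motion law as a distributional inequality for the distance function, and proved existence and uniqueness up to fattening when $\psi=\phi$ is any norm. Paper \cite{CMNP19} extended this formulation to bounded forcing and to \emph{$\phi$-regular} mobilities, that is, those for which $\psi-\e_0\phi$ is convex for some $\e_0>0$. It reached the other mobilities by approximation. Recently, \cite{ADMS26} obtained transport and dissipation identities for the unforced flow with arbitrary norms, assuming that the initial set does not fatten.

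\medskip

For the isotropic volume-preserving flow, global smooth solutions exist for uniformly convex data \cite{H87}. Paper \cite{MSS16} constructed flat flows, and showed for $n\leq7$ that they are distributional solutions if the approximate perimeters converge. Viscosity solutions were obtained in \cite{KK20} under a reflection condition. Takasao \cite{T23} constructed varifold solutions in all dimensions without such assumptions, and Jang \cite{J25} included obstacles. The last two works depend on Huisken's monotonicity formula, which is not available for a general gauge.

In the anisotropic case, global solutions from convex sets were found by Andrews \cite{A01} for smooth anisotropies, and by Bellettini, Caselles, Chambolle and Novaga \cite{BCCN09} for crystalline ones. The closest earlier result is due to Kim, Kwon and Po\v z\'ar \cite{KKP22}. They pointed out that no global existence theorem was known for nonconvex sets, even with smooth $\phi$. They proved one when $\phi$ and $\psi$ are invariant under a sufficiently large reflection group and $U_0$ has a matching reflection property, which keeps the boundary Lipschitz. For nonsmooth $\phi$, they also need either a $\phi$-regular mobility or a non-fattening hypothesis. In the plane, the long-time behavior of flat flows is described in \cite{KK24,K26}, and \cite{K26} identifies crystalline flat flows with the classical evolution for generic regular data, as long as the latter exists. It is noted in \cite{K26} that it is unclear whether the approach of \cite{BCCN09,KKP22}, which is to find a forcing term that preserves the volume, can work for general initial data. Theorem \ref{thm:main} shows that such a forcing term always exists.

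\medskip

The main difficulty is fattening. Compactness arguments for monotone schemes give a closed set that satisfies one half of the motion law, and a smaller open set that satisfies the other half. The prescribed volume then only lies between their volumes. If the gap has positive measure, the constraint says little about $\lambda$. With a prescribed forcing, one avoids the gap by passing to a generic level set. This is not possible here, because changing the level changes the multiplier.

We close the gap by an estimate with the following formal derivation. Let $d$ be the $\psi^\circ$-distance from $U_t$ (see below), so that $\partial_td\geq\dv z-\lambda$ outside $U_t$. Set $Y:=\frac12\int_{\{d>0\}}(r-d)_+^2\,dx$. Since the volume is constant, integration by parts gives
\begin{equation}\label{eq:formal}
Y'\leq rP_\phi(U_t)-\int_{\{0<d<r\}}\phi(\nabla d)\,dx+\lambda\int_{\{d>0\}}(r-d)_+\,dx
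\leq rP_\phi(U_t)+\Big(C\lambda^2-\frac{c}{r^2}\Big)Y.
\end{equation}
If $\lambda\in L^2$, then $Y=O(r^3)$ at each positive time, and the $r$-neighborhood of the interface has volume $O(r)$. No derivative of $\phi$ enters. Unlike a bound on the perimeter, this bound controls Hausdorff limits of interfaces. We prove a discrete version of \eqref{eq:formal} in Section \ref{sec:minkowski}.

\medskip

Several other ingredients are borrowed. We use Chambolle's implementation of minimizing movements \cite{C04,CC06}, and the compactness framework of \cite{CMP17,CMNP19}. We relax the constraint by the quadratic penalty of \cite{KK20,T23}. As in Jang's phase field argument \cite{J25}, the penalty gives a pointwise bound on the multiplier which diverges, but slowly enough to be harmless at the scale of the approximation. Estimating the multiplier by a deformation that changes the volume follows \cite{BS97,MSS16,T23}.

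\subsection{Notations and precise setup of the scheme}\label{subsec:scheme}

We write $a_\pm:=\max\{\pm a,0\}$, and $P$ for the Euclidean perimeter. The operators $\nabla$ and $\dv$ act on the space variable. We denote by $\Psi_\rho$ a standard even mollifier supported in $B_\rho$. For a gauge $\phi$, let
\[
W_\phi:=\{z: z\cdot p\leq\phi(p)\text{ for all }p\},\qquad \phi^\circ(x):=\min\{r\geq0:x\in rW_\phi\},\qquad \phi^\pm(p):=\phi(\pm p).
\]
The subdifferential $\partial\phi(p)=\{z\in W_\phi:z\cdot p=\phi(p)\}$ is monotone and is unchanged when $p$ is multiplied by a positive number. Moreover, $\partial\phi^-(-p)=-\partial\phi(p)$. We fix $L\geq1$ such that $\phi,\psi,\phi^\circ,\psi^\circ$ all lie between $L^{-1}|\cdot|$ and $L|\cdot|$.

The signed distance from a nonempty compact set $F$ is
\[
s_F(x):=\inf_{y\in F}\psi^\circ(x-y)-\inf_{y\notin F}\psi^\circ(y-x).
\]
Its modulus is comparable to $\dist(\cdot,\partial F)$ with constant $L$, and $f=s_F$ satisfies
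\begin{equation}\label{eq:lip}
f(x)-f(y)\leq\psi^\circ(x-y)\qquad\text{for all }x,y\in\R^n.
\end{equation}
Any function satisfying \eqref{eq:lip} is $L$-Lipschitz.

Let $h>0$ be a time step, and let $F_0$ be the approximation of $U_0$ chosen in Subsection \ref{subsec:initial}. Given $F_k$, we put
\begin{equation}\label{eq:lambda}
s_k:=s_{F_k},\qquad \lambda_k:=\frac{|F_0|-|F_k|}{\sqrt h}.
\end{equation}
Lemma \ref{lem:resolvent} below, applied to $s_k-h\lambda_k$, gives a solution of
\begin{equation}\label{eq:scheme}
v_k-s_k=h(\dv z_k-\lambda_k),\qquad z_k\in\partial\phi(\nabla v_k)\quad\text{a.e. in }\R^n.
\end{equation}
We define $F_{k+1}$ to be the support of Lebesgue measure restricted to $\{v_k\leq0\}$. The energy and the dissipation are
\[
\En_k:=P_\phi(F_k)+\frac{\sqrt h}{2}\lambda_k^2,\qquad D_k:=\frac1h\int_{F_{k+1}\triangle F_k}|s_k|\,dx.
\]

\subsection{Basic definitions and main results}

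For $E\subset\R^n\times[0,\infty)$, we write $E(t):=\{x:(x,t)\in E\}$.

\begin{defn}[Superflow, after \cite{CMP17,CMNP19}]\label{def:superflow}
Let $\lambda\in L^1_{loc}([0,\infty))$. A closed set $E\subset\R^n\times[0,\infty)$ with nonempty slices is a \emph{superflow} for $(\phi,\psi,\lambda)$ if
\[
d(x,t):=\min_{y\in E(t)}\psi^\circ(x-y)
\]
is locally bounded and left-continuous in $t$, and there is a measurable field $z$ such that
\begin{equation}\label{eq:superflow}
z\in\partial\phi(\nabla d)\ \text{ a.e.},\qquad \partial_td\geq\dv z-\lambda\ \text{ as distributions}
\end{equation}
in $(\R^n\times(0,\infty))\setminus E$.
\end{defn}

This is the weak form of $V\leq\psi(\nu)(\lambda-\kappa_\phi)$. The opposite inequality is expressed by the same condition for the complement, with $(\phi^-,\psi^-,-\lambda)$.

\begin{defn}[Weak solution]\label{def:weak}
A triple $(E^+,E^-,\lambda)$ is a \emph{weak solution} of \eqref{eq:flow} with initial set $U_0$ if the following hold.
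\begin{itemize}
\item[(i)] $E^\pm$ is a superflow for $(\phi^\pm,\psi^\pm,\pm\lambda)$, $E^+\cup E^-=\R^n\times[0,\infty)$, and $E^+\cap\{t\leq T\}$ is compact for every $T$.
\item[(ii)] $E^+(0)\subset\overline{U_0}$ and $E^-(0)\subset\overline{\R^n\setminus U_0}$.
\item[(iii)] For every $t>0$, the phase $U_t:=\R^n\setminus E^-(t)$ and the interface $M_t:=E^+(t)\cap E^-(t)$ satisfy
\[
|U_t|=|U_0|,\qquad |M_t|=0.
\]
Moreover, $|U_t\triangle U_0|\to0$ as $t\to0$.
\end{itemize}
\end{defn}

Thus, for $t>0$, the set $U_t$ is open, $\partial U_t\subset M_t$, and $E^+(t)=U_t\cup M_t$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\phi,\psi$ be gauges, and let $U_0\subset\R^n$ be a bounded set of finite perimeter with $|U_0|>0$. Then there are $(E^+,E^-,\lambda)$ and a constant $C=C(n,\phi,\psi,U_0)$ with the following properties.
\begin{itemize}
\item[(A)] (Motion law and volume preservation) The triple $(E^+,E^-,\lambda)$ is a weak solution of \eqref{eq:flow} with initial set $U_0$. If $\psi-\e_0\phi$ is convex for some $\e_0>0$, then both superflows also satisfy $\dv z\leq n/(\e_0d)$ in \eqref{eq:superflow}.
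\item[(B)] (Size of the interface) For every $t>0$ and $r\in(0,1/C)$,
\[
\big|\{x:\dist(x,M_t)<r\}\big|\leq C\big(r+e^{-t/(Cr^2)}\big),\qquad \mathcal H^{n-1}(M_t)\leq C.
\]
\item[(C)] (Multiplier) For $0\leq\tau\leq t$, we have $\int_\tau^t\lambda^2\leq C(1+t-\tau)$.
\item[(D)] (Energy) There is a nonincreasing function $\En$ with $\En(0)=P_\phi(U_0)$ such that, for $0\leq\tau\leq t$,
\[
P_\phi(U_t)\leq\En(t),\qquad |U_t\triangle U_\tau|^2\leq C(t-\tau)\big(\En(\tau)-\En(t)\big).
\]
\end{itemize}
\end{theorem}

The second theorem shows that Definition \ref{def:weak} determines both the sets and the multiplier as long as a regular solution exists. The next definition is modeled on the $\phi$-regular flows of \cite{BN00,BCCN09}.

\begin{defn}[Regular solution]\label{def:regular}
Let $F(t)$, $0\leq t\leq T$, be uniformly bounded compact sets with the same positive volume, and let $\bar\lambda\in L^1(0,T)$. We call $(F,\bar\lambda)$ a \emph{regular solution} if $\bar s(x,t):=s_{F(t)}(x)$ is continuous and there are $\rho_0,A>0$ and a measurable field $\bar z$ such that:
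\begin{itemize}
\item[(i)] (Tubular neighborhood) For $|c|<\rho_0$ and all $x,t$,
\[
\min_{\bar s(y,t)\leq c}\psi^\circ(x-y)=(\bar s(x,t)-c)_+,\qquad \min_{\bar s(y,t)\geq c}\psi^\circ(y-x)=(c-\bar s(x,t))_+.
\]
\item[(ii)] In $\{|\bar s|<\rho_0,\ 0<t<T\}$, we have $\bar z\in\partial\phi(\nabla\bar s)$ a.e. and, as distributions,
\[
-A|\bar s|\leq\partial_t\bar s-\dv\bar z+\bar\lambda\leq A|\bar s|.
\]
\end{itemize}
\end{defn}

For example, suppose that $\phi,\psi$ are smooth away from the origin and $\psi^2$ is uniformly convex. Then every smooth solution of \eqref{eq:flow} on $[0,T]$ is regular, with $\bar z=\nabla\phi(\nabla\bar s)$.

\begin{theorem}\label{thm:unique}
Let $\phi,\psi$ be gauges.
\begin{itemize}
\item[(A)] (Comparison) Let $E_1$ and $E_2$ be superflows for $(\phi,\psi,\lambda)$ and $(\phi^-,\psi^-,-\lambda)$, respectively, one of which is bounded on bounded time intervals. Then
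\[
\Delta(t):=\min\{\psi^\circ(y_2-y_1):y_1\in E_1(t),\ y_2\in E_2(t)\}
\]
satisfies $\Delta(t)\geq\Delta(0)$ for all $t\geq0$.
\item[(B)] (Weak-strong uniqueness) Let $(F,\bar\lambda)$ be a regular solution on $[0,T]$. Then every weak solution with initial set $F(0)$ satisfies $U_t=\operatorname{int}F(t)$ and $M_t=\partial F(t)$ for $0<t\leq T$, and $\lambda=\bar\lambda$ a.e. in $(0,T)$.
\end{itemize}
\end{theorem}

\begin{remark}
The superflows of \cite{CMP17,CMNP19} are also required to have $\dv z$ bounded above away from $E$, and the comparison principle is proved there under this condition. Theorem \ref{thm:main}(A) provides the bound for $\phi$-regular mobilities, and Theorem \ref{thm:unique}(A) shows that comparison holds without it. When $\phi$ is $C^2$ away from the origin, our solutions also satisfy the motion law in the viscosity sense; see Proposition \ref{prop:viscosity}.
\end{remark}

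\begin{remark}
Within $\{t>0\}$, let $U$ be the complement of $E^-$ and set $\Omega:=U\cup(E^+\setminus\overline U)$. Since $E^+\cap E^-$ is a null set, $\Omega$ has closure $E^+$ and interior $U$. So a weak solution is a single set with null boundary whose closure and interior satisfy the two halves of the motion law, as is usual for discontinuous viscosity solutions. We do not claim that $U$ is the interior of $E^+$, which is part of the definition of a solution in \cite{CMNP19}. After a singularity, $M_t$ may contain sheets with the same phase on both sides, as may the varifolds of \cite{T23}. Such sheets are included in the bounds (B). We make no claim of uniqueness after singularities.
\end{remark}

\section{Settings}\label{sec:settings}

In Sections \ref{sec:settings}--\ref{sec:convergence}, the letters $C$ and $c$ denote positive constants that depend only on $n,\phi,\psi,U_0$, unless stated otherwise.

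\subsection{One step of the scheme and well-prepared initial data}\label{subsec:initial}

The next two lemmas are known when $\phi$ and $\psi$ are norms; see \cite{ATW93,CC06,CMNP19}. We include proofs because our gauges need not be even. The first is proved in the Appendix.

\begin{lemma}\label{lem:resolvent}
Let $h>0$, and let $f$ satisfy \eqref{eq:lip} and tend to $+\infty$ at infinity. Then there are a function $u$ satisfying \eqref{eq:lip} and a field $z\in\partial\phi(\nabla u)$ a.e. such that
\[
u-h\dv z=f\ \text{ in }\R^n,\qquad |u-f|\leq C_0\sqrt h,
\]
where $C_0=C_0(n,L)$.
\end{lemma}

\begin{lemma}\label{lem:step}
In the setting of Lemma \ref{lem:resolvent}, let $G$ be the support of Lebesgue measure restricted to $\{u\leq0\}$.
\begin{itemize}
\item[(i)] $G$ is compact, $\{u<0\}\subset G\subset\{u\leq0\}$, and $|\{u\leq0\}\setminus G|=0$.
\item[(ii)] $P_\phi(G)=\int_G\dv z\,dx$, and $G$ minimizes $P_\phi(F)+\frac1h\int_Ff\,dx$ among bounded sets $F$ of finite perimeter.
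\item[(iii)] If $G\neq\emptyset$, then
\begin{equation}\label{eq:microtube}
|\{|s_G|\leq\ell\}|\leq CP_\phi(G)\,\ell\,\big(1+\ell/\sqrt h\big)^{n-1}\qquad\text{for all }\ell>0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $u$ is continuous and tends to $+\infty$ at infinity.

(ii) The function $\dv z=(u-f)/h$ is continuous, and $z*\Psi_\rho$ takes values in $W_\phi$. The divergence theorem therefore gives $\int_F\dv z\leq P_\phi(F)$ for every competitor $F$. The functions $g_\e:=\min\{1,(1-u/\e)_+\}$ converge to $\chi_G$ in $L^1$ and satisfy $\int g_\e\dv z=\int\phi(-\nabla g_\e)$. Lower semicontinuity gives $P_\phi(G)\leq\int_G\dv z$. Thus equality holds, and $G$ minimizes $P_\phi(F)-\int_F\dv z$. It also minimizes $\frac1h\int_Fu$. Adding the two functionals proves (ii).

(iii) Since $|\dv z|\leq C_0h^{-1/2}$, we have just seen that
\[
P_\phi(G)\leq P_\phi(F)+C_0h^{-1/2}|F\triangle G|.
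\]
Let $x\in\partial G$, and let $a(\rho)$ be either $|G\cap B_\rho(x)|$ or $|B_\rho(x)\setminus G|$. By the definition of $G$, $a(\rho)>0$ for all $\rho>0$. Take $F=G\setminus B_\rho(x)$ or $F=G\cup B_\rho(x)$, respectively. Together with the isoperimetric inequality, this gives, for a.e. $\rho$,
\[
c\,a^{1-1/n}\leq P(G;B_\rho(x))+a'\leq Ca'+Ch^{-1/2}a.
\]
The last term can be absorbed when $\rho\leq c_1\sqrt h$ with $c_1$ small. Hence $a(\rho)\geq c\rho^n$ for such $\rho$, and the relative isoperimetric inequality yields
\begin{equation}\label{eq:density}
P(G;B_\rho(x))\geq c\rho^{n-1}\qquad\text{for }x\in\partial G,\ \rho\leq c_1\sqrt h.
\end{equation}
Let $\rho:=\min\{\ell,c_1\sqrt h\}$. A maximal disjoint family of balls of radius $\rho$ centered on $\partial G$ has at most $CP_\phi(G)\rho^{1-n}$ members. The concentric closed balls of radius $(L+2)\ell$ cover $\{|s_G|\leq\ell\}$. This proves \eqref{eq:microtube}.
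\end{proof}

We now choose the initial data. Suitable superlevel sets of mollifications of $\chi_{U_0}$ are smooth compact sets $F_0^j$ with $|F_0^j\triangle U_0|\to0$ and $P(F_0^j)\to P(U_0)$; see \cite[Theorem 3.42]{AFP00} and its proof. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP00}, we also have $P_\phi(F_0^j)\to P_\phi(U_0)$. By construction,
\begin{equation}\label{eq:initial}
\sup_{x\in F_0^j}\dist(x,U_0)+\sup_{x\notin F_0^j}\dist(x,\R^n\setminus U_0)\to0.
\end{equation}
Since $F_0^j$ is smooth, we can choose $h_j\downarrow0$ so fast that \eqref{eq:density} holds for $G=F_0^j$ and $h=h_j$ with a dimensional constant. Then \eqref{eq:microtube} holds as well. We run the scheme with these pairs and drop the index $j$. From now on, $h$ is a sufficiently small member of this sequence.

By Lemma \ref{lem:step}(i) and \eqref{eq:lip} for $v_k$, whenever $F_{k+1}\neq\emptyset$ we have
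\begin{equation}\label{eq:redistance}
0\leq v_k\leq s_{k+1}\ \text{ on }\R^n\setminus F_{k+1},\qquad s_{k+1}\leq v_k\leq0\ \text{ on }F_{k+1}.
\end{equation}
The relations \eqref{eq:lip}, \eqref{eq:scheme} and \eqref{eq:redistance} are preserved if we exchange each $F_k$ with its complement and substitute
\begin{equation}\label{eq:symmetry}
(s_k,v_k,z_k,\lambda_k,\phi,\psi)\longmapsto(-s_k,-v_k,-z_k,-\lambda_k,\phi^-,\psi^-).
\end{equation}
This will let us treat the two phases in the same way.

\subsection{Energy dissipation}

For a bounded set $F$ of finite perimeter, put
\[
J_k(F):=P_\phi(F)-P_\phi(F_k)+\frac1h\int_{F\triangle F_k}|s_k|\,dx-\lambda_k\big(|F|-|F_k|\big).
\]
Up to a constant, this is the functional in Lemma \ref{lem:step}(ii) for $f=s_k-h\lambda_k$. So $F_{k+1}$ minimizes $J_k$, and $J_k(F_k)=0$. We set $K:=(C_0+1)\sqrt h$.

\begin{proposition}\label{prop:energy}
For small $h$, every $F_k$ is nonempty, and for all $k\geq0$,
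\begin{gather}
|\lambda_k|\leq Ch^{-1/4},\qquad \big||F_k|-|F_0|\big|\leq Ch^{1/4},\label{eq:crude}\\
|v_k-s_k|\leq K,\qquad F_{k+1}\triangle F_k\subset\{|s_k|\leq K\},\label{eq:K}\\
|F_{k+1}\triangle F_k|^2\leq ChD_k.\label{eq:L1step}
\end{gather}
Moreover, for every bounded set $F$ of finite perimeter,
\begin{equation}\label{eq:energy}
\En_{k+1}+\tfrac12D_k\leq\En_k+J_k(F).
\end{equation}
In particular, $\En_{k+1}+\frac12D_k\leq\En_k\leq\En_0\leq C$.
\end{proposition}

\begin{proof}
We argue by induction on $k$, assuming that $\En_k\leq\En_0=P_\phi(F_0)\leq C$. This gives \eqref{eq:crude}, so $F_k\neq\emptyset$ and $h|\lambda_k|\leq\sqrt h$ for small $h$. The first part of \eqref{eq:K} now follows from Lemma \ref{lem:resolvent}. The second follows because $s_kv_k\leq0$ on $F_{k+1}\triangle F_k$. By \eqref{eq:microtube} for $F_k$, for every $\ell>0$,
\[
|F_{k+1}\triangle F_k|\leq\big|\{|s_k|\leq\min\{\ell,K\}\}\big|+\frac{hD_k}{\ell}\leq C\ell+\frac{hD_k}{\ell}.
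\]
Optimizing in $\ell$ gives \eqref{eq:L1step}. Finally, by \eqref{eq:lambda}, \eqref{eq:L1step} and minimality,
\[
\En_{k+1}-\En_k+D_k=J_k(F_{k+1})+\frac{(|F_{k+1}|-|F_k|)^2}{2\sqrt h}\leq J_k(F)+C\sqrt h\,D_k.
\]
This is \eqref{eq:energy} once $C\sqrt h\leq\frac12$, a condition independent of $k$. The choice $F=F_k$ closes the induction.
\end{proof}

\section{An $L^2$-estimate of the multiplier}

The usual proofs of the $L^2$-estimate test the Euler--Lagrange equation of the perimeter. Since $P_\phi$ need not be differentiable, we use instead a finite deformation of $F_k$ as a competitor in \eqref{eq:energy}.

\begin{proposition}\label{prop:L2}
For small $h$ and all $0\leq j<k$,
\[
\sum_{i=j}^{k-1}h\lambda_i^2\leq C\big(1+(k-j)h\big).
\]
\end{proposition}

\begin{proof}
Fix $i$. We have $\frac12|U_0|\leq|F_i|\leq2|U_0|$ and $P(F_i)\leq C$. Let $f:=\chi_{F_i}*\Psi_\rho$, where $\rho>0$ is fixed, independently of $i$ and $h$, so that
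\[
\|f-\chi_{F_i}\|_{L^1}\leq\rho P(F_i)\leq\tfrac12|F_i|.
\]
Then $f(x_0)\geq\frac12$ at some point $x_0$. Define $R$ by $|B_R|=8|U_0|$. Since $\int f\leq2|U_0|$, there is $x_1\in B_R(x_0)$ with $f(x_1)\leq\frac14$. Put
\[
\zeta(x):=(x_1-x_0)\int_0^1\Psi_\rho\big(x-x_0-\tau(x_1-x_0)\big)\,d\tau.
\]
Then $\|\zeta\|_{C^1}\leq C$ and $\dv\zeta=\Psi_\rho(\cdot-x_0)-\Psi_\rho(\cdot-x_1)$. Hence $\int_{F_i}\dv\zeta=f(x_0)-f(x_1)\geq\frac14$.

For $|\sigma|\leq c$, the map $\Phi_\sigma(x):=x+\sigma\zeta(x)$ is a diffeomorphism. Let $F^\sigma:=\Phi_\sigma(F_i)$. We have
\[
|F^\sigma|=\int_{F_i}\det\nabla\Phi_\sigma\,dx,\qquad P_\phi(F^\sigma)=\int_{\partial^*F_i}\phi\big((\operatorname{cof}\nabla\Phi_\sigma)\nu\big)\,d\mathcal H^{n-1}.
\]
Since $\phi$ is Lipschitz, it follows, after decreasing $c$, that
\[
\sigma\big(|F^\sigma|-|F_i|\big)\geq\tfrac18\sigma^2,\qquad P_\phi(F^\sigma)\leq P_\phi(F_i)+C|\sigma|.
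\]
For smooth $g$, the fundamental theorem of calculus gives $\int|g\circ\Phi_\sigma-g|\leq C|\sigma|\int|\nabla g|$. Applying this to mollifications of $\chi_{F_i}$, we get $|F^\sigma\triangle F_i|\leq C|\sigma|$. If $x\in F^\sigma\triangle F_i$, then exactly one of $x$ and $\Phi_\sigma^{-1}(x)$ belongs to $F_i$, so $|s_i(x)|\leq C|\sigma|$.

Now take $\sigma=\theta h\lambda_i$ with a small constant $\theta\in(0,1)$. This is admissible by \eqref{eq:crude}, and
\[
J_i(F^\sigma)\leq C\theta h|\lambda_i|+C\theta^2h\lambda_i^2-\tfrac18\theta h\lambda_i^2\leq Ch-ch\lambda_i^2.
\]
By \eqref{eq:energy}, $ch\lambda_i^2\leq\En_i-\En_{i+1}+Ch$. Summing over $i$ finishes the proof.
\end{proof}

As a first consequence, neither phase can advance quickly.

\begin{lemma}\label{lem:onesided}
There is a modulus $\omega(t)=C(\sqrt t+t)$ such that, for $j<k$ and $x\in\R^n$,
\[
(s_k(x))_\pm\geq(s_j(x))_\pm-\omega\big((k-j)h\big).
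\]
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, it is enough to treat the upper sign. Let $\rho:=\sqrt{(k-j)h}$ and write $\langle g\rangle:=(g*\Psi_\rho)(x)$. If $g$ is $L$-Lipschitz, then $|g-\langle g\rangle|\leq2L\rho$ on $B_\rho(x)$. By \eqref{eq:scheme} and Proposition \ref{prop:L2},
\[
\langle v_i\rangle\geq\langle s_i\rangle-h\Big(\frac C\rho+|\lambda_i|\Big),\qquad \Theta:=\sum_{i=j}^{k-1}h\Big(\frac C\rho+|\lambda_i|\Big)\leq C(\rho+\rho^2).
\]
If $\langle v_i\rangle>2L\rho$, then $v_i>0$ on $B_\rho(x)$, and \eqref{eq:redistance} gives $\langle s_{i+1}\rangle\geq\langle v_i\rangle$. Therefore, if $\langle s_j\rangle>\Theta+2L\rho$, induction shows that $\langle s_k\rangle\geq\langle s_j\rangle-\Theta$, and so $s_k(x)\geq s_j(x)-\Theta-4L\rho$. Otherwise $s_j(x)\leq\Theta+4L\rho$, and the claim is trivial.
\end{proof}

\section{Minkowski content estimates}\label{sec:minkowski}

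Estimate \eqref{eq:microtube} is linear in $\ell$ only up to the scale $\sqrt h$. The aim of this section is to obtain a linear bound at scales independent of $h$. We fix $r\in(0,1)$ and take $h$ so small that $K\leq r$ and $||F_k|-|F_0||\leq r$ for all $k$. The constants do not depend on $r$. Define
\begin{align*}
&O_k^+:=\R^n\setminus F_k,\qquad O_k^-:=F_k,\qquad Y_k^\pm:=\frac12\int_{O_k^\pm}(r\mp s_k)_+^2\,dx,\\
&N_k^\pm:=\big|\{-K\leq\pm s_k\leq r+K\}\big|,\qquad I_k^\pm:=\int_{\{0<\pm v_k<r\}}\phi(\nabla v_k)\,dx.
\end{align*}

\subsection{A lower bound of the total variation}

In \eqref{eq:formal} we used that $|\nabla d|$ is bounded below. This fails for $v_k$, which may be constant on open sets. It remains true on average at the scale $\sqrt h$.

\begin{lemma}\label{lem:coercive}
We have $N_k^\pm\leq C(I_k^\pm+\sqrt h)$.
\end{lemma}

\begin{proof}
We treat the upper sign; the other follows by \eqref{eq:symmetry}. Let $g:=\min\{r,(v_k)_+\}$, and let $x$ satisfy $4K\leq s_k(x)\leq r+K$. On the segment from $x$ to a $\psi^\circ$-nearest point of $F_k$, there is $x'$ with $s_k(x')=s_k(x)-4K$ and $|x-x'|\leq4LK$. By \eqref{eq:K},
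\[
g(x)\geq s_k(x)-K,\qquad g(x')\leq s_k(x)-3K.
\]
Since $g$ is $L$-Lipschitz, $g(x+y)-g(x'+y)\geq K$ for $|y|\leq K/(2L)$. We write this difference as an integral along a segment and integrate in $y$. This gives
\[
K\,|B_{K/(2L)}|\leq4LK\int_{B_{5LK}(x)}|\nabla g|\,dy.
\]
Integrating over all such $x$ and using Fubini's theorem, we obtain
\[
|\{4K\leq s_k\leq r+K\}|\leq C\int|\nabla g|\,dy\leq CI_k^+.
\]
Finally, $|\{|s_k|\leq4K\}|\leq C\sqrt h$ by \eqref{eq:microtube}.
\end{proof}

\subsection{An upper bound of the volume of tubes}

\begin{lemma}\label{lem:onestep}
For small $h$ and all $k\geq0$,
\[
Y_{k+1}^\pm-Y_k^\pm\pm\frac{r^2}2\big(|F_{k+1}|-|F_k|\big)\leq h\Big(C\lambda_k^2-\frac c{r^2}\Big)Y_k^\pm+Chr.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:byparts}
\int_{O_{k+1}^\pm}(r\mp v_k)_+\,\dv(\pm z_k)\,dx=I_k^\pm-rP_\phi(F_{k+1}).
\end{equation}
The functions $g^+:=\min\{r,(r-v_k)_+\}$ and $g^-:=\min\{r,(v_k)_-\}$ are Lipschitz with compact support. Since $z_k\cdot\nabla v_k=\phi(\nabla v_k)$, we have $\int g^\pm\dv z_k=I_k^\pm$. Moreover,
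\[
g^\pm=r\chi_{F_{k+1}}\pm(r\mp v_k)_+\chi_{O_{k+1}^\pm}.
\]
So \eqref{eq:byparts} follows from Lemma \ref{lem:step}(ii).

The rest of the proof is the same for both signs, by \eqref{eq:symmetry}. We take the upper sign and omit it. By \eqref{eq:redistance} and convexity, on $O_{k+1}$ we have
\[
\tfrac12(r-s_{k+1})_+^2\leq\tfrac12(r-v_k)_+^2\leq\tfrac12(r-s_k)_+^2-(r-v_k)_+(v_k-s_k).
\]
We integrate, and use \eqref{eq:scheme} and \eqref{eq:byparts}:
\begin{equation}\label{eq:Ystep}
Y_{k+1}\leq\frac12\int_{O_{k+1}}(r-s_k)_+^2\,dx-hI_k+hrP_\phi(F_{k+1})+h|\lambda_k|\int_{O_{k+1}}(r-v_k)_+\,dx.
\end{equation}
On $F_{k+1}\triangle F_k$ we have $|s_k|\leq K\leq r$, hence $|(r-s_k)_+^2-r^2|\leq3r|s_k|$. The first term on the right of \eqref{eq:Ystep} is therefore at most
\[
Y_k-\frac{r^2}2\big(|F_{k+1}|-|F_k|\big)+\frac32hrD_k.
\]
Both $D_k$ and $P_\phi(F_{k+1})$ are bounded, by Proposition \ref{prop:energy}.

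In the last term of \eqref{eq:Ystep}, we split $O_{k+1}$ into its parts inside and outside $O_k$. By \eqref{eq:K}, \eqref{eq:L1step} and the Cauchy--Schwarz inequality,
\[
\int_{O_{k+1}}(r-v_k)_+\,dx\leq\int_{O_k}(r-s_k)_+\,dx+KN_k+r|F_{k+1}\triangle F_k|\leq\sqrt{2Y_kN_k}+CK(N_k+r).
\]
The pointwise bound \eqref{eq:crude} gives $K|\lambda_k|\leq Ch^{1/4}$. Using Lemma \ref{lem:coercive}, Young's inequality and $\sqrt h\leq r$, we conclude that for small $h$,
\[
-I_k+|\lambda_k|\int_{O_{k+1}}(r-v_k)_+\,dx\leq-cN_k+C\lambda_k^2Y_k+Cr.
\]
Since $N_k\geq2Y_k/r^2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:tube}
There is $r_0>0$ such that, for each $r\in(0,r_0)$, all $h$ small enough depending on $r$, and all $k\geq0$,
\[
\big|\{|s_k|<r/2\}\big|\leq C\big(r+e^{-ckh/r^2}\big).
\]
\end{proposition}

\begin{proof}
For either sign, let $Z_k:=Y_k^\pm\pm\frac{r^2}2(|F_k|-|F_0|)+r^3$. Then $Y_k^\pm\leq Z_k\leq Y_k^\pm+2r^3$, and Lemma \ref{lem:onestep} gives
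\[
Z_{k+1}\leq\Big(1+Ch\lambda_k^2-\frac{ch}{r^2}\Big)Z_k+Chr\leq\exp\Big(Ch\lambda_k^2-\frac{ch}{r^2}\Big)Z_k+Chr.
\]
If $r_0$ is small, Proposition \ref{prop:L2} implies that
\[
\sum_{i=j}^{k-1}\Big(Ch\lambda_i^2-\frac{ch}{r^2}\Big)\leq C-\frac{c(k-j)h}{2r^2}.
\]
The sets $F_0$ are uniformly bounded, so $Z_0\leq Cr^2$. Iterating and using $h\leq r^2$, we find, with a new constant $c$,
\[
Z_k\leq Cr^2e^{-ckh/r^2}+Chr\sum_{i\geq0}e^{-cih/r^2}\leq Cr^2\big(e^{-ckh/r^2}+r\big).
\]
It remains to note that $|\{|s_k|<r/2\}|\leq8(Y_k^++Y_k^-)/r^2$.
\end{proof}

\section{Convergence and the motion law}\label{sec:convergence}

Let $k(t):=\lfloor t/h\rfloor$ and $s^h(x,t):=s_{k(t)}(x)$. Define $v^h,z^h,\lambda^h,F^h,\En^h$ in the same way, and put $d_h^\pm:=(s^h)_\pm$. By Lemma \ref{lem:onesided},
\begin{equation}\label{eq:onesided}
d_h^\pm(x,t)\geq d_h^\pm(x,\tau)-\omega(t-\tau+h)\qquad\text{for }0\leq\tau\leq t.
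\end{equation}
Taking $\tau=0$ and $x\in F^h(t)$, we see that the nonempty sets $F^h(t)$ stay in a fixed ball on each bounded time interval. Hence the functions $d_h^\pm$ are locally uniformly bounded.

\subsection{Convergence of the distance functions}

We use Proposition \ref{prop:L2} and the theorems of Helly and Arzel\`a--Ascoli to select a subsequence along which
\begin{itemize}
\item $\lambda^h\rightharpoonup\lambda$ weakly in $L^2_{loc}([0,\infty))$, and $z^h\rightharpoonup z$ weakly-$*$ in $L^\infty$, so that $z\in W_\phi$ a.e.;
\item $\En^h(t)\to\En(t)$ for every $t\geq0$;
\item $d_h^\pm(\cdot,q)\to\hat d^\pm(\cdot,q)$ locally uniformly for every rational $q\geq0$.
\end{itemize}

\begin{proposition}\label{prop:limit}
The limits $d^\pm(\cdot,t):=\lim_{q\uparrow t}\hat d^\pm(\cdot,q)$ exist locally uniformly for all $t>0$. Set $d^\pm(\cdot,0):=\hat d^\pm(\cdot,0)$ and $E^\pm:=\{d^\pm=0\}$. Then:
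\begin{itemize}
\item[(i)] $d^\pm$ is lower semicontinuous and left-continuous in $t$, and $d^\pm(\cdot,t)$ is the $(\psi^\pm)^\circ$-distance from the nonempty set $E^\pm(t)$. The sets $E^\pm$ are closed and cover $\R^n\times[0,\infty)$.
\item[(ii)] $\liminf_{h\to0}d_h^\pm\geq d^\pm$ everywhere. There is a countable set $\mathcal N$ such that $d_h^\pm(\cdot,t)\to d^\pm(\cdot,t)$ locally uniformly for $t\notin\mathcal N$.
\end{itemize}
\end{proposition}

\begin{proof}
We omit the sign. By \eqref{eq:onesided}, $\hat d(x,q')\geq\hat d(x,q)-\omega(q'-q)$ for $q\leq q'$. Hence $\hat d(x,\cdot)$ has left and right limits at every real $t>0$, and they differ at only countably many times. All the functions are $L$-Lipschitz in $x$. So the limits are locally uniform, and the exceptional set can be chosen independently of $x$. By \eqref{eq:onesided} again,
\[
\hat d(x,t-)\leq\liminf_{h\to0}d_h(x,t)\leq\limsup_{h\to0}d_h(x,t)\leq\hat d(x,t+).
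\]
This proves (ii). The function $d$ is left-continuous by construction, and $d(x,t)\geq d(x,\tau)-\omega(t-\tau)$ for $\tau\leq t$. It is therefore lower semicontinuous. A locally uniform limit of distance functions is the distance function from its zero set, since nearest points subconverge. Finally, the identity $\min\{d_h^+,d_h^-\}=0$ passes to the limit.
\end{proof}

\subsection{Identification of the limit field}

For a general mobility we have no bound on $\dv z^h$ that is uniform in $h$. We identify the limit field by a truncation argument of the type used in \cite{BM92}.

\begin{proposition}\label{prop:law}
The set $E^\pm$ is a superflow for $(\phi^\pm,\psi^\pm,\pm\lambda)$, with the field $\pm z$.
\end{proposition}

\begin{proof}
By \eqref{eq:symmetry}, it is enough to treat $E^+$, and we write $d=d^+$. Let $B$ be a ball, and let $0<t'<t''$ be times outside $\mathcal N$ such that $Q:=\overline B\times[t',t'']$ does not meet $E^+$. It suffices to verify \eqref{eq:superflow} in the interior of $Q$.

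By lower semicontinuity, $d\geq3\gamma>0$ on $Q$ for some $\gamma$. Use the uniform convergence at the points of a fine partition of $[t',t'']$ that avoids $\mathcal N$, and \eqref{eq:onesided} between these points. This shows that $s^h\geq\gamma$, and hence $v^h>0$, on $Q$ for small $h$. In particular, $s^h$ and $v^h$ converge to $d$ boundedly and a.e. in $Q$. By \eqref{eq:scheme} and \eqref{eq:redistance},
\[
\frac{s^h(x,t+h)-s^h(x,t)}h\geq\dv z^h-\lambda^h\qquad\text{in }Q.
\]
In the limit we obtain $\partial_td\geq\dv z-\lambda$.

\medskip

It remains to prove that $z\cdot\nabla d=\phi(\nabla d)$. Fix a nonnegative $\eta\in C_c^\infty(B)$. In the rest of this proof, $C$ may depend on $\eta$ and $Q$. For $k(t')\leq k<k(t'')$, the numbers $\mu_k:=\int\eta(s_{k+1}-v_k)\,dx$ are nonnegative. By \eqref{eq:scheme} and Proposition \ref{prop:L2},
\begin{equation}\label{eq:mass}
\sum_k\mu_k=\int\eta\,(s_{k(t'')}-s_{k(t')})\,dx+\sum_kh\int(z_k\cdot\nabla\eta+\lambda_k\eta)\,dx\leq C.
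\end{equation}
Let $T_\e(y):=\max\{-\e,\min\{\e,y\}\}$ and $S_\e(y):=\int_0^yT_\e$. The function $S_\e$ is nonnegative, convex and $\e$-Lipschitz. For any Lipschitz function $w$ on $B$, we thus have
\[
-T_\e(v_k-w)(v_k-s_k)\leq S_\e(s_k-w)-S_\e(s_{k+1}-w)+\e(s_{k+1}-v_k).
\]
Testing \eqref{eq:scheme} with $\eta T_\e(v_k-w)$ gives
\begin{equation}\label{eq:trunc}
h\int\eta\,z_k\cdot\nabla T_\e(v_k-w)\,dx\leq\int\eta\big(S_\e(s_k-w)-S_\e(s_{k+1}-w)\big)dx+\e\mu_k+C\e h(1+|\lambda_k|).
\end{equation}

Take any partition $t'=t_0<\dots<t_l=t''$ that avoids $\mathcal N$, and put $w(x,t):=d(x,t_i)$ for $t_i<t\leq t_{i+1}$. We sum \eqref{eq:trunc} over $k(t_i)\leq k<k(t_{i+1})$ with the function $d(\cdot,t_i)$. The telescoping terms contribute at most $\int\eta S_\e(s^h(\cdot,t_i)-d(\cdot,t_i))\,dx$, which tends to $0$. The integrands on the left are bounded, so rounding the times $t_i$ to multiples of $h$ costs only $O(lh)$. Summing over $i$ and using \eqref{eq:mass}, we get
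\[
\limsup_{h\to0}\int_Q\eta\,z^h\cdot\nabla T_\e(v^h-w)\,dx\,dt\leq C\e,
\]
with $C$ independent of $\e$ and of the partition. On $\{|v^h-w|<\e\}$, the integrand equals $\eta(\phi(\nabla v^h)-z^h\cdot\nabla w)$. The rest of $Q$ has measure at most $\e^{-1}\int_Q|v^h-w|$. By weak lower semicontinuity,
\[
\int_Q\eta\big(\phi(\nabla d)-z\cdot\nabla w\big)\,dx\,dt\leq C\e+\frac C\e\int_Q|d-w|\,dx\,dt.
\]
As the mesh of the partition tends to $0$, we have $w\to d$ pointwise by left-continuity, and hence $\nabla w\rightharpoonup\nabla d$ weakly-$*$. Letting $\e\to0$ afterwards, we find $\int_Q\eta(\phi(\nabla d)-z\cdot\nabla d)\leq0$. The integrand is nonnegative because $z\in W_\phi$, so it vanishes a.e.
\end{proof}

For $\phi$-regular mobilities, the curvature bound comes from a comparison with Wulff shapes, as in \cite{CMP17,CMNP19}.

\begin{lemma}\label{lem:regularmobility}
If $\psi-\e_0\phi$ is convex, then $\dv(\pm z)\leq n/(\e_0d^\pm)$ outside $E^\pm$.
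\end{lemma}

\begin{proof}
By \eqref{eq:symmetry} and the convergence on the cylinders $Q$ above, it suffices to show that $\dv z_k(x_0)\leq n/\rho$ whenever $R:=s_k(x_0)>0$, where $\rho:=\e_0R$. The assumption means that $W_\psi=W_0+\e_0W_\phi$ for a compact convex set $W_0$. Choose $y\in F_k$ with $x_0\in y+RW_\psi$. After a translation,
\[
x_0\in\rho W_\phi\subset y+RW_\psi\subset\{s_k\leq R\}.
\]
Let $b:=\max\{\phi^\circ,\rho\}$ and $\zeta(x):=x/b(x)$. Then $\zeta$ is Lipschitz, with $\zeta\in\partial\phi(\nabla b)$ and $\dv\zeta\leq n/\rho$ a.e. By \eqref{eq:lip}, $s_k\leq R+L^2(b-\rho)$. Put $u:=v_k+h\lambda_k$ and
\[
w:=\big(u-R-nh/\rho-2L^2(b-\rho)\big)_+.
\]
This function has compact support, since $u-s_k$ is bounded. By \eqref{eq:scheme} and the monotonicity of $\partial\phi$,
\[
\int w^2\,dx\leq\int w\Big(u-s_k-\frac{nh}\rho\Big)dx\leq-h\int(z_k-\zeta)\cdot\nabla w\,dx\leq0.
\]
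Hence $w(x_0)=0$, that is, $h\dv z_k(x_0)=u(x_0)-R\leq nh/\rho$.
\end{proof}

\section{A comparison principle}

This section does not use the scheme. We begin with a chain rule. For $\theta\in[0,\frac12]$, let $f_\theta(y):=y+\theta|y|$, which is an increasing bijection of $\R$.

\begin{lemma}\label{lem:chain}
Let $O\subset\R^n\times\R$ be open. Let $a:O\to\R$ be lower semicontinuous and locally bounded, with $\nabla a\in L^\infty$ and $\partial_ta\geq\dv z$ for some $z\in L^\infty$. Let $\xi$ be locally Lipschitz in $O$, and suppose that $\{f_\theta(a)\leq\xi\}$ is a compact subset of $O$. Set $w:=(\xi-f_\theta(a))_+$ and $\tilde w:=(f_\theta^{-1}(\xi)-a)_+$. Then $|\tilde w-w|\leq2\theta w$, and
\[
\int_O\big(\tilde w\,\partial_t\xi+z\cdot\nabla w\big)\,dx\,dt\geq0.
\]
\end{lemma}

\begin{proof}
The first claim holds because $f_\theta^{-1}$ has slopes $1/(1\pm\theta)$. Choose an open set $O'$ with $\{f_\theta(a)\leq\xi\}\subset O'\Subset O$, and let $a_\rho,z_\rho$ be mollifications in space and time. By lower semicontinuity, $f_\theta(a_\rho)>\xi$ near $\partial O'$ for small $\rho$. So $w_\rho:=(\xi-f_\theta(a_\rho))_+$ has compact support in $O'$, and
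\[
\int_{O'}(w_\rho\,\partial_ta_\rho+z_\rho\cdot\nabla w_\rho)\geq0.
\]
The function $G(y,\xi):=\int_y^\infty(\xi-f_\theta(q))_+\,dq$ is $C^1$, with $G_y=-(\xi-f_\theta(y))_+$ and $G_\xi=(f_\theta^{-1}(\xi)-y)_+$. Since $\int_{O'}\partial_t[G(a_\rho,\xi)]=0$, we have
\[
\int_{O'}w_\rho\,\partial_ta_\rho=\int_{O'}(f_\theta^{-1}(\xi)-a_\rho)_+\,\partial_t\xi.
\]
We conclude by letting $\rho\to0$, since $a_\rho\to a$ and $z_\rho\to z$ in $L^1(O')$, while $\nabla w_\rho\rightharpoonup\nabla w$ weakly-$*$.
\end{proof}

The next proof doubles the time variable, as in \cite{O96}. The term $\theta|a|$ keeps the test function away from both sets. This is why no bound on $\dv z$ is needed.

\begin{proposition}\label{prop:comparison}
Let $\lambda\in L^1(0,T)$ and $\e\in(0,\infty]$. Let $E_1,E_2\subset\R^n\times[0,T]$ be closed sets with nonempty slices, one of them compact. Suppose that
\[
d_1(x,t):=\min_{y\in E_1(t)}\psi^\circ(x-y),\qquad d_2(x,t):=\min_{y\in E_2(t)}\psi^\circ(y-x)
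\]
are locally bounded and left-continuous in $t$. Suppose also that $d_i$ satisfies \eqref{eq:superflow}, with a field $z_i$, in an open set containing $\{0<d_i<\e,\ 0<t<T\}$. Here the data are $(\phi,\lambda)$ for $i=1$ and $(\phi^-,-\lambda)$ for $i=2$. Then the function $\Delta$ of Theorem \ref{thm:unique} satisfies $\Delta(t)\geq\min\{\Delta(0),\e\}$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let
\[
\Delta(t,\tau):=\min\{\psi^\circ(y_2-y_1):y_1\in E_1(t),\ y_2\in E_2(\tau)\}=\min_x\big(d_1(x,t)+d_2(x,\tau)\big).
\]
The second minimum is attained on the whole segment joining an optimal pair $y_1,y_2$. Along this segment, $d_1(\cdot,t)$ takes every value in $[0,\Delta(t,\tau)]$. The function $\Delta(t,\tau)$ is lower semicontinuous. Being also an infimum of left-continuous functions, $\Delta(t)=\Delta(t,t)$ is left-continuous.

Suppose that $\Delta(t^*)<\ell<\min\{\Delta(0),\e\}$ for some $t^*$ and $\ell$, and let $t_0:=\sup\{t<t^*:\Delta(t)\geq\ell\}$. Then $t_0<t^*$, $\Delta(t_0)=\ell$, and $\Delta<\ell$ on $(t_0,t^*]$. Let $\Lambda(t):=\int_{t_0}^t\lambda$. Choose $t_1\in(t_0,t^*)$ such that $|\Lambda(t)|\leq\ell/16$ and $\Delta(t,\tau)\geq15\ell/16$ for $t,\tau\in[t_0,t_1]$. Put
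\[
a(x,t):=d_1(x,t)+\Lambda(t)-\frac\ell2,\qquad b(x,\tau):=d_2(x,\tau)-\Lambda(\tau)-\frac\ell2,\qquad g(t,\tau):=\min_x(a+b).
\]
Then $\partial_ta\geq\dv z_1$ and $\partial_\tau b\geq\dv z_2$ in the given open sets. On $[t_0,t_1]^2$, the function $g$ is lower semicontinuous and at least $-3\ell/16$. We have $g(t_0,t_0)=0$, and $g(t,t)<0$ for $t>t_0$. Since $\ell/2-\Lambda(t)\in[0,\Delta(t,\tau)]$, the minimum defining $g$ is attained at a point where $a=0$.

\medskip

For $t,\tau\in[t_0,t_1)$, set
\[
p(t,\tau):=\frac{(t-\tau)^2}{\sigma}+\frac\gamma{t_1-t}+\frac\gamma{t_1-\tau},
\]
and note that $p_t+p_\tau>0$. First choose $\gamma>0$ so small that $g+p$ takes a negative value $-3\gamma_0$ at some point of the diagonal. Next choose $\sigma>0$ so small that $g+p>-\gamma_0$ whenever $t=t_0$ or $\tau=t_0$. This is possible because $g$ is bounded below and lower semicontinuous at $(t_0,t_0)$. Then $\mathcal K:=\{g+p\leq-2\gamma_0\}$ is a compact subset of $(t_0,t_1)^2$, and $\mu:=\min(g+p)\leq-3\gamma_0$. Finally, choose $\theta\in(0,\frac12]$ such that
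\begin{equation}\label{eq:theta}
2\theta|p_t|<p_t+p_\tau\qquad\text{on }\mathcal K.
\end{equation}
Let $\delta:=\min\{\gamma_0,\theta\ell/16\}$ and
\[
w(x,t,\tau):=\big(\mu+\delta-f_\theta(a(x,t))-b(x,\tau)-p(t,\tau)\big)_+.
\]

Consider the set $\Sigma:=\{f_\theta(a)+b+p\leq\mu+\delta\}$. Since $a+b+p\geq g+p\geq\mu$, at every point of $\Sigma$ we have
\[
(t,\tau)\in\mathcal K,\qquad |a|\leq\delta/\theta\leq\ell/16,\qquad -3\ell/16\leq a+b<0.
\]
It follows that $|d_i-\ell/2|\leq5\ell/16$, and so $0<d_i<\e$, on $\Sigma$. The set $\Sigma$ is compact, by lower semicontinuity and the compactness of one of the $E_i$.

We apply Lemma \ref{lem:chain} to $a$ for each fixed $\tau$, with the parameter $\theta$. We then apply it to $b$ for each fixed $t$, with the parameter $0$. Integrating in the remaining variable and adding, we obtain
\[
\int w\,\big(p_t+p_\tau-2\theta|p_t|\big)\,dx\,dt\,d\tau\leq\int\big(z_1(x,t)+z_2(x,\tau)\big)\cdot\nabla w\,dx\,dt\,d\tau.
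\]
On $\{w>0\}$ we have $\nabla w=-(\nabla f_\theta(a)+\nabla b)$. Almost everywhere, $\nabla f_\theta(a)$ is a positive multiple of $\nabla a$, so $z_1\in\partial\phi(\nabla f_\theta(a))$. Also $-z_2\in\partial\phi(-\nabla b)$. By monotonicity the right-hand side is nonpositive, and \eqref{eq:theta} forces $w=0$ a.e.

However, $w=\delta$ at a point where $a+b+p=\mu$ and $a=0$. Since $a$ and $b$ are Lipschitz in space and left-continuous in time, $w>0$ on a set of positive measure. This is a contradiction.
\end{proof}

The chain rule also relates Definition \ref{def:superflow} to viscosity solutions, in the form for distance functions introduced in \cite{S93}.

\begin{proposition}\label{prop:viscosity}
Suppose that $\phi\in C^2(\R^n\setminus\{0\})$, and let $E$ be a superflow for $(\phi,\psi,\lambda)$. Then $a:=d+\int_0^t\lambda$ is a viscosity supersolution of $\partial_ta=\psi(\nabla a)\dv\nabla\phi(\nabla a)$ in $(\R^n\times(0,\infty))\setminus E$.
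\end{proposition}

\begin{proof}
Let $\xi$ be smooth, and let $a-\xi$ have a strict local minimum $0$ at $(x_0,t_0)\notin E$. By \eqref{eq:lip}, $\psi(\nabla\xi)\leq1$ at this point. Moving towards a nearest point of $E(t_0)$ gives the opposite inequality, so $\psi(\nabla\xi(x_0,t_0))=1$. If the claim fails, then $\partial_t\xi<\dv\nabla\phi(\nabla\xi)$ in a small neighborhood $O$ of $(x_0,t_0)$. Apply Lemma \ref{lem:chain} with $\theta=0$ to $\xi+\delta$, for small $\delta>0$. The function $w=(\xi+\delta-a)_+$ is positive on a set of positive measure, by left-continuity. Hence
\[
0\leq\int_O(w\,\partial_t\xi+z\cdot\nabla w)<\int_O\big(z-\nabla\phi(\nabla\xi)\big)\cdot\nabla w\leq0,
\]
which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unique}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E^\pm$, $\lambda$ and $\En$ be the limits constructed in Section \ref{sec:convergence}, and define $U_t$ and $M_t$ as in Definition \ref{def:weak}.

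\medskip

\textbf{Part (C).} This follows from Proposition \ref{prop:L2} by weak lower semicontinuity.

\medskip

\textbf{Part (B).} Let $t>0$ and $r<r_0$. We apply Proposition \ref{prop:tube} at a rational time $q<t$, and use Fatou's lemma twice, first as $h\to0$ and then as $q\uparrow t$. This gives
\[
\big|\{d^+(\cdot,t)+d^-(\cdot,t)<r/2\}\big|\leq C\big(r+e^{-ct/r^2}\big).
\]
Since $d^++d^-\leq2L\dist(\cdot,M_t)$, the first estimate in (B) follows. For all $r$ small enough depending on $t$, it shows that a disjoint family of balls of radius $r$ centered on $M_t$ has at most $Cr^{1-n}$ members. Therefore $\mathcal H^{n-1}(M_t)\leq C$ and $|M_t|=0$.

\medskip

\textbf{Part (D).} Let $t>0$. By Proposition \ref{prop:limit}(ii), a point of $U_t$ belongs to $F^h(t)$ for all small $h$, while a point outside $E^+(t)$ does not. Since $|M_t|=0$ and the sets are uniformly bounded,
\begin{equation}\label{eq:L1}
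|F^h(t)\triangle U_t|\to0.
\end{equation}
This also holds for $t=0$, and $\En(0)=P_\phi(U_0)$, by the choice of $F_0$. Lower semicontinuity gives $P_\phi(U_t)\leq\En(t)$. By Proposition \ref{prop:energy}, $\En$ is nonincreasing, and for $j<k$,
\[
|F_k\triangle F_j|^2\leq C\Big(\sum_{i=j}^{k-1}\sqrt{hD_i}\Big)^2\leq C(k-j)h\,(\En_j-\En_k).
\]
Passing to the limit proves (D).

\medskip

\textbf{Part (A).} Condition (i) of Definition \ref{def:weak} follows from Propositions \ref{prop:limit} and \ref{prop:law}, and from the uniform boundedness of $F^h(t)$ on bounded time intervals. Condition (ii) follows from \eqref{eq:initial}. By \eqref{eq:crude} and \eqref{eq:L1}, $|U_t|=|U_0|$ for every $t$. The rest of (iii) is contained in (B) and (D). The bound on $\dv z$ is Lemma \ref{lem:regularmobility}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\textbf{Part (A).} This is Proposition \ref{prop:comparison} with $\e=\infty$.

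\medskip

\textbf{Part (B).} Let $0<\e<\rho_0e^{-AT}/8$, and let $\alpha,\beta$ solve
\[
\alpha'=\lambda-\bar\lambda+A(|\alpha|+\e),\qquad \beta'=\bar\lambda-\lambda+A(|\beta|+\e),\qquad \alpha(0)=\beta(0)=\e.
\]
Let $T'\in(0,T]$ be maximal such that $|\alpha|,|\beta|\leq\rho_0/2$ on $[0,T']$.

By Definition \ref{def:regular}(i), the distance function of $E_2:=\{\bar s\geq\alpha(t)\}$ is $d_2=(\alpha-\bar s)_+$. In $\{0<d_2<\e\}$ we have $|\bar s|\leq|\alpha|+\e<\rho_0$, so Definition \ref{def:regular}(ii) gives
\[
\partial_td_2\geq\alpha'-\dv\bar z+\bar\lambda-A(|\alpha|+\e)=\dv(-\bar z)+\lambda.
\]
In the same way, $E_1:=\{\bar s\leq-\beta(t)\}$ has $d_1=(\bar s+\beta)_+$, and $\partial_td_1\geq\dv\bar z-\lambda$ in $\{0<d_1<\e\}$. At time $0$, each of the pairs $(E^+,E_2)$ and $(E_1,E^-)$ is at distance at least $\e$. Proposition \ref{prop:comparison} shows that they stay disjoint, that is,
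\begin{equation}\label{eq:sandwich}
\{\bar s(\cdot,t)\leq-\beta(t)\}\subset U_t\subset E^+(t)\subset\{\bar s(\cdot,t)<\alpha(t)\}\qquad\text{for }0<t\leq T'.
\end{equation}

We now use the volume constraint. If $\alpha(t)<0$, then $E^+(t)$ is contained in $F(t)$ and misses a nonempty open subset of it. This contradicts $|E^+(t)|=|F(t)|$. Similarly, $\beta(t)<0$ would give $|U_t|>|F(t)|$. Hence $\alpha,\beta\geq0$ on $[0,T']$. When we add the two differential equations, the multipliers cancel, and we find
\[
\alpha(t)+\beta(t)+2\e=4\e e^{At}<\rho_0/2.
\]
Thus $T'=T$, and $\alpha,\beta\to0$ uniformly as $\e\to0$. The equation for $\alpha$ then gives $\int_0^t(\lambda-\bar\lambda)=0$ for all $t\leq T$, so $\lambda=\bar\lambda$ a.e. From \eqref{eq:sandwich} we get
\[
\operatorname{int}F(t)\subset U_t\subset E^+(t)\subset F(t).
\]
The set $U_t$ is open and $E^+(t)$ is closed. By Definition \ref{def:regular}(i), $F(t)$ is the closure of its interior. Therefore $U_t=\operatorname{int}F(t)$, $E^+(t)=F(t)$ and $M_t=\partial F(t)$.
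\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
For $\e\in(0,1)$, let
\[
\phi_\e(p):=\max_{z\in W_\phi}\Big(z\cdot p-\frac\e2|z|^2\Big),\qquad f^\e:=\min\{f,1/\e\}.
\]
The function $\phi_\e$ is convex and $C^1$, and it satisfies
\[
\nabla\phi_\e\in W_\phi,\qquad 0\leq\phi_\e(p)\leq\frac{|p|^2}{2\e},\qquad \nabla\phi_\e(p)\cdot p\geq\phi_\e(p)\geq\phi(p)-\e L^2.
\]
The function $f^\e$ satisfies \eqref{eq:lip}, and $f^\e-1/\e$ has compact support. Let $u_\e$ minimize
\[
\int_{\R^n}\Big(\phi_\e(\nabla u)+\frac\e2|\nabla u|^2+\frac{(u-f^\e)^2}{2h}\Big)dx
\]
over $1/\e+H^1(\R^n)$. Then $u_\e-h\dv z_\e=f^\e$, where $z_\e:=\nabla\phi_\e(\nabla u_\e)+\e\nabla u_\e\in L^2$.

Fix $y\in\R^n$. We subtract this equation from its translate by $y$, and test with
\[
w:=\big(u_\e(\cdot+y)-u_\e-\psi^\circ(y)\big)_+\in H^1(\R^n).
\]
Monotonicity and \eqref{eq:lip} for $f^\e$ give $\int w^2\leq0$. So $u_\e$ satisfies \eqref{eq:lip}, and $z_\e$ lies within distance $\e L$ of $W_\phi$. Mollifying the equation, we get
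\[
|u_\e-f^\e|\leq2L\rho+h\,|\dv(z_\e*\Psi_\rho)|\leq2L\rho+Ch/\rho.
\]
The choice $\rho=\sqrt h$ gives $|u_\e-f^\e|\leq C_0\sqrt h$.

Along a subsequence, $u_\e\to u$ locally uniformly and $z_\e\rightharpoonup z$ weakly-$*$ in $L^\infty$. Then $z\in W_\phi$ a.e., $u-h\dv z=f$, and $\dv z_\e\to\dv z$ locally uniformly. Hence
\[
z_\e\cdot\nabla u_\e=\dv(u_\e z_\e)-u_\e\dv z_\e\to z\cdot\nabla u
\]
as distributions. Since $z_\e\cdot\nabla u_\e\geq\phi(\nabla u_\e)-\e L^2$, weak lower semicontinuity gives $z\cdot\nabla u\geq\phi(\nabla u)$. Therefore $z\in\partial\phi(\nabla u)$ a.e.
\end{proof}

\end{document}
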